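\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\veps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Cyclicity and multiplicity of composition operators]
{Cyclicity and multiplicity of composition operators with an interior fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the least number of vectors needed to generate the Hardy space under a composition operator whose symbol fixes the origin and touches the unit circle at a corner. For a real symbol $\varphi$ with a corner of opening $s\pi$, the operator is cyclic if and only if $\varphi'(0)>s^4$. Every finite multiplicity occurs among Hilbert--Schmidt composition operators with dense range.
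\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $T$ be a bounded operator on a separable Hilbert space $H$. For $f_1,\dots,f_m\in H$, put
$$[f_1,\dots,f_m]:=\overline{\operatorname{span}}\{T^nf_j:\ n\geq 0,\ 1\leq j\leq m\}.$$
The \emph{multiplicity} $\mu(T)$ is the least $m$ for which this subspace can be equal to $H$, and $T$ is \emph{cyclic} if $\mu(T)=1$.

We study these notions for the composition operators $C_\varphi f=f\circ\varphi$ on the Hardy space $H^2$ of the unit disc $\DD$; see \cite{Sh} for background. The problem of deciding which of them are cyclic is the subject of the memoir of Bourdon and Shapiro \cite{BS}. Linear fractional symbols are treated there and, on other spaces, in \cite{GM}. More recent work concerns the Fock space \cite{BT} and spaces of Dirichlet series \cite{BY}.

Suppose that $\varphi(0)=0$ and $0<|\varphi'(0)|<1$, and let $\sigma$ be the Koenigs function, so that $\sigma\circ\varphi=\varphi'(0)\sigma$. Two conditions go back to \cite{BS}:
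\begin{itemize}
\item if $C_\varphi$ is cyclic, then its range is dense;
\item if the eigenfunctions $\sigma^k$ span a dense subspace of $H^2$, then $C_\varphi$ is cyclic.
\end{itemize}
They coincide when some iterate of $\varphi$ has relatively compact image. When the iterates keep touching the circle they do not, and we know of no criterion that fills the gap, even for compact operators. The standard non-cyclic example, $\varphi(z)=z/(2-z)$, is not compact, and its adjoint has eigenvalues of infinite multiplicity. So it is natural to ask three questions. Is a compact composition operator with dense range cyclic? Does cyclicity force the eigenfunctions to be complete? Is the multiplicity always $1$ or $\infty$?

\smallskip

We solve the cyclicity problem for symbols that touch the circle at one corner, and the answer to all three questions is negative. If the corner has opening $s\pi$, then
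$$\mu(C_\varphi)=\max\left(1,\left\lfloor \frac{\log q}{\log(1/s)}\right\rfloor\right),$$
where $q>1$ is a conformal invariant of the exterior of $\sigma(\DD)$ (Theorem \ref{thm:corner}). For real symbols, $q=\varphi'(0)^{-1/2}$ (Theorem \ref{thm:real}). The formula follows from a lower bound and an upper bound, proved in Sections \ref{sec:nec} and \ref{sec:suf} without assuming a corner.

Part of our argument resembles the method by which Bayart, Wang and Yao \cite{BWY}, following \cite{LLSR} and \cite{BY}, study commutants. They expand functions in powers of the Koenigs map and separate the terms by polynomial interpolation at the eigenvalues. This gives information on the dilates $\sigma^{-1}(w\sigma)$ for small $w$, which is then continued analytically in $w$. We use their interpolation step in Lemma \ref{lem:interpolation}, and we also expand and continue the functions $(1-w\sigma)^{-1}$. For us $\sigma$ is unbounded, so the Koenigs expansion is only asymptotic and the continuation has to be quantitative. The multiplicity results from comparing the accuracy of the first with the cost of the second.

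Some other ingredients have known ancestors. Proposition \ref{prop:abstract} is modelled on the supercyclicity criterion of Salas \cite{Sa}. Bilinear forms for which $T$ is symmetric are used as an obstruction to cyclicity by Shkarin \cite{Shk}, and Lemma \ref{lem:forms} is a multilinear version. The threshold that we obtain for the completeness of $(\sigma^k)$ is of the classical type surveyed in \cite{Me}.

\smallskip

{\bf Notation.} The letters $c$ and $C$ stand for positive constants that may vary from one occurrence to the next, and $a\asymp b$ means $cb\leq a\leq Cb$. We write $\varphi_n$ for the $n$-th iterate of $\varphi$, and we set $\HH=\{\Re\xi>0\}$ and $\Pi=\{\Re\eta>1\}$. Powers and logarithms on $\HH$ are principal. Closures of plane sets are taken in $\CC$.

\section{Preliminaries}

\subsection{Some auxiliary lemmas}

The first lemma is an immediate consequence of Hadamard's three lines theorem.

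\begin{lemma}\label{lem:lines}
Let $F$ be holomorphic on $\Pi$ with $|F|\leq1$. Let $\eta_0\in\Pi$, $R>\Re\eta_0$ and $L\geq0$. If $|F(\eta)|\leq e^{-L}$ for $\Re\eta>R$, then
$$|F(\eta_0)|\leq\exp\big(-(\Re\eta_0-1)L/R\big).$$
\end{lemma}

For $S\in\mathcal B(H)$ and $\delta>0$, let $P(S,\delta)$ be the spectral projection of $(S^*S)^{1/2}$ associated with $[0,\delta]$.

\begin{lemma}\label{lem:cut}
Let $P=P(S,\delta)$. Then $\|SP\|\leq\delta$, and for each $u\in H$ there is $v\in H$ with $(I-P)u=S^*v$ and $\|v\|\leq\|u\|/\delta$.
\end{lemma}
\begin{proof}
Apply the spectral theorem and take $v=S(S^*S)^{-1}(I-P)u$, the inverse being computed on the range of $I-P$.
\end{proof}

An $m$-linear form $B$ on $H$ will be called \emph{$T$-balanced} if
$$B(f_1,\dots,Tf_j,\dots,f_m)$$
does not depend on the position $j$ at which $T$ is applied.

\begin{lemma}\label{lem:forms}
Let $m\geq2$. If there is a nonzero continuous alternating $T$-balanced $m$-linear form on $H$, then $\mu(T)\geq m$.
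\end{lemma}
\begin{proof}
Let $B$ be such a form and assume that $H=[g_1,\dots,g_{m-1}]$. In an expression $B(T^{n_1}g_{i_1},\dots,T^{n_m}g_{i_m})$, two of the indices $i_j$ are equal. Exchanging the two corresponding exponents does not change the value, because $B$ is balanced. It also changes the sign, because $B$ is alternating. So all these expressions vanish, and $B=0$.
\end{proof}

\subsection{The exterior of the Koenigs domain}

We say that $\varphi$ is a \emph{regular symbol} if it is continuous and injective on $\overline\DD$, holomorphic on $\DD$, and
$$\varphi(0)=0,\qquad\varphi(1)=1,\qquad\varphi(\overline\DD\setminus\{1\})\subset\DD.$$
The position of the two fixed points is only a normalization, since conjugation by an automorphism does not affect the multiplicity.

Let $\varphi$ be regular and put $\lambda=\varphi'(0)$, so that $0<|\lambda|<1$. The Koenigs function, normalized by $\sigma'(0)=1$, is univalent. We set $G=\sigma(\DD)$. The formula $\sigma=\lambda^{-1}\sigma\circ\varphi$ extends $\sigma$ continuously and injectively to $\overline\DD\setminus\{1\}$.

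Moreover, $\sigma(z)\to\infty$ as $z\to1$. Indeed, if $z_j\to1$ and $(\sigma(z_j))$ is bounded, there is $n$ such that $\lambda^n\sigma(z_j)\in\sigma(\frac12\DD)$ for all $j$. Then $|\varphi_n(z_j)|<1/2$, which contradicts $\varphi_n(z_j)\to1$.

Thus $G$ is a Jordan domain of the sphere with $\infty$ on its boundary, and $\lambda\overline G\subset G$. Put
$$D=\CC\setminus\overline G,\qquad\Omega=\bigcup_{n\geq0}\lambda^nD,\qquad K=\CC\setminus\Omega=\bigcap_{n\geq0}\lambda^n\overline G.$$
The union is increasing. Hence $\Omega$ is a simply connected domain, $0\notin\Omega$ and $\lambda\Omega=\Omega$.

\begin{lemma}\label{lem:theta}
There are a unique $q>1$ and a conformal map $\Theta$ of $\Omega$ onto $\HH$ such that $\Theta(\zeta/\lambda)=q\,\Theta(\zeta)$. Moreover, $q\geq|\lambda|^{-1/2}$.
\end{lemma}
\begin{proof}
Normalize the hyperbolic metric of $\HH$ as $|d\xi|/\Re\xi$. By Koebe's theorem, the hyperbolic density of $\Omega$ at $\zeta$ is at least $1/(2|\zeta|)$. So the automorphism $\zeta\mapsto\zeta/\lambda$ of $\Omega$ moves every point by at least $\frac12\log(1/|\lambda|)$. It is therefore hyperbolic, that is, conjugate to $\xi\mapsto q\xi$ on $\HH$, where $\log q$ is its minimal displacement.
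\end{proof}

We keep the notation $q$, $\Theta$ and define
$$\rho=\frac{\log q}{\log(1/|\lambda|)},\qquad r_\zeta=\frac{\zeta}{\zeta-\sigma}\in H^\infty\quad(\zeta\in D).$$
Then $C_\varphi r_\zeta=r_{\zeta/\lambda}$. Since $\lambda^nG\subset G$, we have, for $\zeta\in D$, $n\geq0$ and $k\geq1$,
\begin{equation}\label{eq:bound}
\|r_{\zeta/\lambda^n}\|_\infty\leq\frac{|\zeta|}{\dist(\zeta,G)},
\end{equation}
\begin{equation}\label{eq:expansion}
r_\zeta=\sum_{j<k}\zeta^{-j}\sigma^j+\zeta^{-k}\sigma^kr_\zeta.
\end{equation}

\begin{lemma}\label{lem:total}
If $W\subset D$ is open and nonempty, the functions $r_\zeta$, $\zeta\in W$, span a dense subspace of $H^2$.
\end{lemma}
\begin{proof}
Let $Y$ be their closed span. The map $\zeta\mapsto r_\zeta$ is holomorphic on the connected set $D$, so $Y$ contains $r_\zeta$ for every $\zeta\in D$. Fix $\zeta\in D$ and put $g=(\zeta-\sigma)^{-1}$. Differentiating in $\zeta$ gives $g^j\in Y$ for $j\geq1$. Also $1\in Y$, since by \eqref{eq:bound} it is the weak limit of $r_{\zeta/\lambda^n}$. Now $g$ is continuous and injective on $\overline\DD$. By Mergelyan's theorem, $g^{-1}$ is a uniform limit of polynomials on $g(\overline\DD)$. Hence $Y$ contains all polynomials.
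\end{proof}

\subsection{Interpolation at the eigenvalues}

When every $\sigma^k$ belongs to $H^2$, we denote by $E$ the closed span of $\{\sigma^k:k\geq0\}$. This happens when $C_\varphi$ is compact. In that case the spectrum of $C_\varphi$ is $\{0\}\cup\{\lambda^k:k\geq0\}$ by \cite{CS}, and the eigenspace of $\lambda^k$ is $\CC\sigma^k$ by Koenigs' theorem.

\begin{lemma}\label{lem:interpolation}
If $\varphi$ is regular and $C_\varphi$ is compact, then $\{f\in H^2:E\subset[f]\}$ is residual.
\end{lemma}
\begin{proof}
Fix $k$. Choose finitely many disjoint closed discs whose interiors cover the spectrum, one of them meeting it only at $\lambda^k$. By Runge's theorem, the indicator function of that disc is a uniform limit of polynomials on the union. So the Riesz projection $P_k$ at $\lambda^k$ is a norm limit of polynomials in $C_\varphi$.

If $P_kf\neq0$, then $[f]$ meets the finite-dimensional range of $P_k$ in a nonzero invariant subspace. This subspace contains an eigenvector, hence $\sigma^k$. Finally, each set $\{f:P_kf\neq0\}$ is open and dense.
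\end{proof}

\section{Generating sets of composition operators: Necessity}\label{sec:nec}

Let $\varphi$ be a regular symbol. For $w\in G$ put $x(w)=1-\log(1-|\sigma^{-1}(w)|)\geq1$. Then
\begin{equation}\label{eq:evaluation}
|f(\sigma^{-1}(w))|\leq e^{x(w)/2}\|f\|\qquad(f\in H^2).
\end{equation}
Let $p>0$. A piecewise analytic curve $\Gamma\subset G$ is a \emph{contour of order $p$} if it has the following properties.
\begin{enumerate}
\item[(C1)] $\Gamma\cup\{\infty\}$ is a Jordan curve that separates $\lambda\overline G$ from $D$.
\item[(C2)] $\int_\Gamma e^{-cx(w)}\,|dw/w|<\infty$ for every $c>0$.
\item[(C3)] For some $c>0$, we have $|\Theta|\geq cx^p$ and $|\arg\Theta|\leq\frac\pi2-\frac cx$ on $\Gamma$.
\end{enumerate}

Let $D'$ be the component of $\CC\setminus\Gamma$ that contains $D$. By (C1), $\overline{D'}\subset\lambda D\subset\Omega$, so (C3) makes sense. We orient $\Gamma$ with $D'$ on its right. If $k$ is bounded and holomorphic on $\Omega$, and integrable on $\Gamma$ for $|dw/w|$, then
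\begin{equation}\label{eq:cauchy}
\frac1{2\pi i}\int_\Gamma\frac{\zeta}{\zeta-w}\,k(w)\,\frac{dw}w=k(\zeta)\qquad(\zeta\in D).
\end{equation}
This is the residue theorem on $D'\cap\{|w|<R\}$, where the circular arcs contribute $O(1/R)$.

\begin{theorem}\label{thm:nec}
Let $\varphi$ be a regular symbol that admits a contour of order $p$.
\begin{itemize}
\item[(a)] If $m$ is an integer and $2\leq m\leq p$, then $\mu(C_\varphi)\geq m$.
\item[(b)] If $p>1$ and all the $\sigma^k$ belong to $H^2$, then $E\neq H^2$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Put $v=\exp(2\pi i\log\Theta/\log q)$. This function is holomorphic, bounded and nonconstant on $\Omega$, and $v(w/\lambda)=v(w)$. For $A>0$, define on $\Omega^m$
$$\Phi(w_1,\dots,w_m)=\exp\Big(-A\prod_{j=1}^m\Theta(w_j)^{1/m}\Big)\prod_{i<j}\big(v(w_j)-v(w_i)\big).$$
Then $\Phi$ is holomorphic, bounded and alternating, and it does not vanish identically on $D^m$. Replacing one variable $w_j$ by $w_j/\lambda$ amounts to replacing $A$ by $q^{1/m}A$, whichever variable is chosen.

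Let $w_1,\dots,w_m\in\Gamma$ and $x_j=x(w_j)$. By (C3), the argument of $\prod_j\Theta(w_j)^{1/m}$ has modulus at most $\frac\pi2-\frac cm\sum_j1/x_j$. Since $p\geq m\geq2$ and $x_j\geq1$, we get
\begin{equation}\label{eq:decay}
\begin{split}
\Re\prod_j\Theta(w_j)^{1/m}&\geq c\,(x_1\cdots x_m)^{p/m}\sum_j\frac1{x_j}\\
&\geq c\sum_j\prod_{i\neq j}x_i\geq c\sum_jx_j.
\end{split}
\end{equation}
Fix $A$ so large that $|\Phi|\leq Ce^{-x_1-\dots-x_m}$ on $\Gamma^m$. By \eqref{eq:evaluation} and (C2),
$$B(f_1,\dots,f_m)=\frac1{(2\pi i)^m}\int_{\Gamma^m}\Phi(w_1,\dots,w_m)\prod_{j=1}^mf_j(\sigma^{-1}(w_j))\,\frac{dw_j}{w_j}$$
is a continuous alternating $m$-linear form on $H^2$.

If some of the $w_j$ are frozen at points of $D$, then \eqref{eq:decay} still holds, with $x_j=1$ for those variables and a smaller constant. We may therefore apply \eqref{eq:cauchy} in one variable after the other, all integrals being absolutely convergent. This gives
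$$B(r_{\zeta_1},\dots,r_{\zeta_m})=\Phi(\zeta_1,\dots,\zeta_m)\qquad(\zeta_1,\dots,\zeta_m\in D).$$
Hence $B\neq0$. Since $C_\varphi r_\zeta=r_{\zeta/\lambda}$, the form $B$ is $C_\varphi$-balanced on the functions $r_\zeta$, and thus on $H^2$ by Lemma \ref{lem:total}. Lemma \ref{lem:forms} now applies.

\smallskip

(b) Put $k=\exp(-A\Theta^{1/p})$. We have $\Re\Theta^{1/p}\geq\cos(\frac\pi{2p})|\Theta|^{1/p}$. So $k$ is bounded on $\Omega$, and $|k|\leq e^{-x}$ on $\Gamma$ if $A$ is large. Then
$$\ell(f)=\frac1{2\pi i}\int_\Gamma f(\sigma^{-1}(w))\,k(w)\,\frac{dw}w$$
is a continuous functional on $H^2$, and $\ell(r_\zeta)=k(\zeta)\neq0$ for $\zeta\in D$.

Fix $\zeta_0\in D$ and let $\zeta=\zeta_0/\lambda^n$ with $n\to\infty$. Then $k(\zeta)$ tends to $0$ faster than every power of $1/|\zeta|$. On the other hand, \eqref{eq:bound} and \eqref{eq:expansion} give, for each $N$,
$$\ell(r_\zeta)=\sum_{j<N}\ell(\sigma^j)\zeta^{-j}+O(|\zeta|^{-N}).$$
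Therefore $\ell(\sigma^j)=0$ for all $j$.
\end{proof}

\section{Generating sets of composition operators: Sufficiency}\label{sec:suf}

\subsection{A criterion for operators that dilate a holomorphic family}

\begin{proposition}\label{prop:abstract}
Let $T$ be a bounded operator on a separable Hilbert space $X$. Let $Q>1$, $m\geq1$ and $\beta>1/(m+1)$. Assume that there is a holomorphic map $e:\Pi\to X$ such that
\begin{itemize}
\item $\|e(\eta)\|\leq1$ and $Te(\eta)=e(Q\eta)$ for all $\eta\in\Pi$;
\item the vectors $e(\eta)$ span a dense subspace of $X$;
\item there are arbitrarily large $R$ for which
\begin{equation}\label{eq:flat}
\|e(\eta)\|\leq\exp(-R^\beta)\quad\text{whenever }\Re\eta>R.
\end{equation}
\end{itemize}
Then $\{(f_1,\dots,f_m):[f_1,\dots,f_m]=X\}$ is residual in $X^m$.
\end{proposition}

\begin{proof}
Choose $\nu$ with $\frac1{m+1}<\nu<\min(\beta,\frac1m)$. All limits below are taken as $R\to\infty$ through values that satisfy \eqref{eq:flat}. Given $R$, define the integer $n$ by $Q^n\leq R^\nu<Q^{n+1}$, and put
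$$\delta=\exp(-nQ^n),\qquad P=P(T^{*n},\delta),\qquad P'=P(T^{mn},\delta^{3m}).$$

\medskip
\noindent{\bf Fact 1.} $P\to0$ strongly.

\begin{proof}[Proof of Fact 1]
It is enough to show that $g=Pe(\eta_0)$ tends to $0$ for each $\eta_0\in\Pi$. The function $F(\eta)=\langle e(\eta),g\rangle$ is bounded by $1$, and $F(\eta_0)=\|g\|^2$. If $\Re\eta>Q^n$, then
$$|F(\eta)|=|\langle e(\eta/Q^n),T^{*n}g\rangle|\leq\delta.$$
Lemma \ref{lem:lines} gives $\|g\|^2\leq\exp(-(\Re\eta_0-1)n)\to0$.
\end{proof}

\noindent{\bf Fact 2.} $P'\to I$ strongly.

\begin{proof}[Proof of Fact 2]
Let $g=(I-P')e(\eta_0)$ and $F(\eta)=\langle e(\eta),g\rangle$. Again $|F|\leq1$ and $F(\eta_0)=\|g\|^2$. By Lemma \ref{lem:cut}, $g=T^{*mn}h$ with $\|h\|\leq\delta^{-3m}$, so that $F(\eta)=\langle e(Q^{mn}\eta),h\rangle$.

Put $R'=RQ^{-mn}\asymp R^{1-m\nu}$, and note that $R'\to\infty$. Since $nQ^n\leq CR^\nu\log R$ and $\nu<\beta$, for large $R$ and $\Re\eta>R'$ we have
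$$|F(\eta)|\leq\exp(3mnQ^n-R^\beta)\leq\exp(-R^\beta/2).$$
Lemma \ref{lem:lines} gives $\|g\|^2\leq\exp(-cR^{\beta-1+m\nu})$. This tends to $0$ because $\beta+m\nu>(m+1)\nu>1$.
\end{proof}

Now let $u_1,\dots,u_{m+1}\in X$. For $2\leq j\leq m+1$, Lemma \ref{lem:cut} provides $v_j$ such that $T^nv_j=(I-P)u_j$ and $\|v_j\|\leq\|u_j\|/\delta$. Put
$$f_1=P'u_1+\delta^2v_2,\qquad f_j=T^nv_j+\delta^2v_{j+1}\quad(2\leq j\leq m).$$
By the two facts, $f_j\to u_j$ for $1\leq j\leq m$. With $S=-\delta^{-2}T^n$, we have $f_j=\delta^2(v_{j+1}-Sv_j)$ for $j\geq2$. The following sum therefore telescopes:
$$\sum_{j=1}^mS^{m+1-j}f_j=S^mP'u_1+\delta^2Sv_{m+1}=S^mP'u_1-(I-P)u_{m+1}.$$
Since $\|S^mP'\|\leq\delta^{-2m}\delta^{3m}\to0$, it converges to $-u_{m+1}$.

Thus, for every $y\in X$ and $\veps>0$, the open set of all $m$-tuples such that $\dist(y,[f_1,\dots,f_m])<\veps$ is dense. Baire's theorem completes the proof.
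\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:suf}
Let $\varphi$ be a regular symbol such that $C_\varphi$ is compact. Let $\alpha>0$ and assume that $\|\sigma^k\|\leq k^{k/\alpha}$ for infinitely many $k$.
\begin{itemize}
\item[(a)] If $m\geq1$ is an integer and $\rho/\alpha<m+1$, then $\mu(C_\varphi)\leq m$, and the generating $m$-tuples form a residual set.
\item[(b)] If $\rho/\alpha<1$, then $E=H^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X=H^2/E$ and let $T$ be the operator induced on $X$ by $C_\varphi$. Fix any $\beta\in(0,\alpha/\rho)$, and then $\kappa>1$ with $\beta<\alpha/(\kappa\rho)$. The set
$$V=\Big\{\zeta\in\Omega:\ 1\leq|\Theta(\zeta)|\leq q,\ |\arg\Theta(\zeta)|\leq\frac\pi{2\kappa}\Big\}$$
is a compact subset of $\Omega$, so it lies in $\lambda^ND$ for some $N$. Replacing $\Theta$ by $q^{-N}\Theta$, we may assume that $V\subset D$.

For $\eta\in\Pi$, put $\zeta(\eta)=\Theta^{-1}(\eta^{1/\kappa})$. This point belongs to $\lambda^{-n}V$ for some $n\geq0$. Hence $\zeta(\eta)\in D$ and, by \eqref{eq:bound}, there is a constant $M$ such that
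$$\|r_{\zeta(\eta)}\|_\infty\leq M,\qquad|\zeta(\eta)|\asymp|\eta|^{1/(\kappa\rho)}\qquad(\eta\in\Pi).$$
Let $e(\eta)$ be the class of $M^{-1}r_{\zeta(\eta)}$ in $X$. Then $e$ is holomorphic, $\|e\|\leq1$, and $Te(\eta)=e(Q\eta)$ with $Q=q^\kappa$. By Lemma \ref{lem:total}, its values span a dense subspace.

By \eqref{eq:expansion}, $\|e(\eta)\|\leq|\zeta(\eta)|^{-k}\|\sigma^k\|$. Let $k$ satisfy $\|\sigma^k\|\leq k^{k/\alpha}$ and put $R=C_0k^{\kappa\rho/\alpha}$. If the constant $C_0$ is large enough, then $\Re\eta>R$ implies $|\zeta(\eta)|\geq3k^{1/\alpha}$, and so $\|e(\eta)\|\leq3^{-k}$. For large $k$ we have $R^\beta\leq k$. Thus \eqref{eq:flat} holds for arbitrarily large $R$.

In case (a), we may take $\beta>1/(m+1)$. By Proposition \ref{prop:abstract}, the $m$-tuples of $H^2$ whose classes generate $X$ form a residual set, the quotient map being continuous and open. By Lemma \ref{lem:interpolation}, so do those for which $E\subset[f_1]$. An $m$-tuple with both properties generates $H^2$.

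In case (b), we may take $\beta>1$. Apply Lemma \ref{lem:lines} to $\langle e(\cdot),g\rangle$ for a unit vector $g$, and let $R\to\infty$. We find $e=0$, that is, $X=\{0\}$.
\end{proof}

\section{Application to symbols with a corner}\label{sec:corner}

\subsection{Framework}

Let $0<s<1$. A regular symbol $\varphi$ has a \emph{corner of exponent $s$} if there are $\veps>0$ and $b\neq0$, with $|\arg b|<(1-s)\pi/2$, such that
\begin{equation}\label{eq:corner}
1-\varphi(z)=b\,(1-z)^s\big(1+O(|1-z|^\veps)\big)\qquad(z\to1,\ z\in\overline\DD).
\end{equation}
So $\varphi(\DD)$ has a corner of opening $s\pi$ at $1$. The condition on $b$ says that neither side of the corner is tangent to the circle.

We shall work in the coordinate
$$t=\log\frac{1+z}{1-z}-t_*,\qquad t_*=\log2-\frac{\log b}{1-s}.$$
Since $|\Im t_*|<\pi/2$, the disc becomes a horizontal strip $\Sigma=\{-h_-<\Im t<h_+\}$ with $h_\pm>0$. In this coordinate, $\varphi$ becomes a map $\psi:\overline\Sigma\to\Sigma$, and $\sigma$ becomes a function $\tau$ with $\tau\circ\psi=\lambda\tau$. After decreasing $\veps$, \eqref{eq:corner} reads
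\begin{equation}\label{eq:psi}
\psi(t)=st+O(e^{-\veps\Re t})\qquad(\Re t\to+\infty,\ t\in\overline\Sigma).
\end{equation}

\subsection{Statement and proof}

\begin{theorem}\label{thm:corner}
Let $\varphi$ be a regular symbol with a corner of exponent $s$, and put $p=\log q/\log(1/s)$. Then $C_\varphi$ is a Hilbert--Schmidt operator with dense range, and
$$\mu(C_\varphi)=\max(1,\lfloor p\rfloor).$$
In particular, $C_\varphi$ is cyclic if and only if $s^2q<1$. Moreover, $E=H^2$ if $p<1$, and $E\neq H^2$ if $p>1$.
\end{theorem}

\begin{proof}
By \eqref{eq:corner}, $1-|\varphi(z)|\asymp|1-z|^s$. Hence $(1-|\varphi|^2)^{-1}$ is integrable on the circle, which means that $C_\varphi$ is Hilbert--Schmidt. The polynomials in $\varphi$ are dense by Mergelyan's theorem, as in Lemma \ref{lem:total}. Put $\alpha=\log s/\log|\lambda|$, so that $p=\rho/\alpha$.

\medskip
\noindent{\bf Fact 1.} $|\tau(t)|\asymp(\Re t)^{1/\alpha}$ for $t\in\overline\Sigma$ with $\Re t$ large.

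\begin{proof}[Proof of Fact 1]
Fix $X_0$ so large that $|\Re\psi(t)-s\Re t|\leq1$ for $\Re t\geq X_0$, that $\min(s,1-s)X_0>1+2/(1-s)$, and that $\tau$ has no zero in $\{\Re t\geq sX_0-1\}$. If $\Re t>X_0$, let $n$ be the first index such that $\Re\psi_n(t)\leq X_0$. Then
$$sX_0-1\leq\Re\psi_n(t)\leq X_0,\qquad|\Re\psi_n(t)-s^n\Re t|\leq\frac1{1-s}.$$
So $s^n\Re t\asymp1$ and $|\tau(\psi_n(t))|\asymp1$. Hence $|\tau(t)|\asymp|\lambda|^{-n}=s^{-n/\alpha}\asymp(\Re t)^{1/\alpha}$.
\end{proof}

It follows that $|\sigma(z)|\leq C\big(\log(4/|1-z|)\big)^{1/\alpha}$ on $\overline\DD$. Consequently,
$$\|\sigma^k\|^2\leq C^{k}\int_0^\infty y^{2k/\alpha}e^{-y}\,dy\leq(Ck)^{2k/\alpha}\qquad(k\geq1).$$
Theorem \ref{thm:suf} applies with any exponent smaller than $\alpha$. It gives $\mu(C_\varphi)\leq\max(1,\lfloor p\rfloor)$, and $E=H^2$ when $p<1$. By Theorem \ref{thm:nec}, it only remains to construct a contour of order $p$.

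\medskip
\noindent{\bf Fact 2.} If $\tau(t)\in K$ and $\Re t$ is large, then $|\Im t|\leq Ce^{-\veps\Re t}$.

\begin{proof}[Proof of Fact 2]
Since $K=\lambda K\subset G$, there are points $t_n\in\Sigma$ with $\tau(t_n)=\lambda^{-n}\tau(t)$. They satisfy $t_0=t$ and $\psi(t_{n+1})=t_n$. As $|\tau(t_n)|\geq|\tau(t)|$ is large, we have $\Re t_n\geq X_0$ for all $n$, and so $(\Re t_n)$ is increasing. By \eqref{eq:psi},
$$|\Im t_n|\leq s|\Im t_{n+1}|+Ce^{-\veps\Re t}.$$
Iterate this inequality and use $|\Im t_n|\leq\pi$.
\end{proof}

The map $\varphi$ sends compact subsets of $\overline\DD\setminus\{1\}$ to compact subsets of $\DD$. Together with \eqref{eq:psi}, this allows us to choose $h'_\pm\in(0,h_\pm)$ and $X_1>0$ such that the half-strip
$$\Delta=\{-h'_-<\Im t<h'_+,\ \Re t>-X_1\}$$
satisfies $\lambda\overline G\subset\tau(\Delta)$. Put $\Gamma=\tau(\partial\Delta)$. Then (C1) holds. On $\partial\Delta$ we have $x(\tau(t))\asymp1+|\Re t|$. Also $|\tau'/\tau|\leq C$ there, by Fact 1 and Cauchy's estimates. This gives (C2).

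By continuity, (C3) needs to be checked only on the two horizontal sides, for large $\Re t$. We treat the upper side and write $h=h'_+$; the lower one is symmetric.

\medskip
\noindent{\bf Fact 3.} $|\Theta(\tau(t))|\asymp(\Re t)^p$ for $\Im t=h$ and $\Re t$ large.

\begin{proof}[Proof of Fact 3]
Let $\chi=\Theta^{-1}$ and $\mathcal A=\{\xi\in\HH:1<|\xi|<q\}$. The sets $\lambda^n\chi(\mathcal A)$, $n\in\mathbb Z$, are pairwise disjoint, so
$$\int_{\mathcal A}\Big|\frac{\chi'}{\chi}\Big|^2dA=\int_{\chi(\mathcal A)}\frac{dA(\zeta)}{|\zeta|^2}\leq2\pi\log\frac1{|\lambda|}.$$
Thus there is $r\in(1,q)$ such that $\chi'/\chi$ is integrable on the semicircle $\{\xi\in\HH:|\xi|=r\}$. On this semicircle $\log|\chi|$ is bounded. By the functional equation,
\begin{equation}\label{eq:level}
|\zeta|\asymp q^{n/\rho}\quad\text{whenever }|\Theta(\zeta)|=rq^n,\ n\in\mathbb Z.
\end{equation}

Now consider the segment from $\psi(t)$ to $t$. By \eqref{eq:psi} and Fact 2, its image under $\tau$ lies in $\Omega$. By Fact 1, $|\tau|\asymp(\Re t)^{1/\alpha}$ along it. The values of $|\Theta\circ\tau|$ at its endpoints are in the ratio $q$. So this function takes on the segment a value $rq^n$ with $q^n\asymp|\Theta(\tau(t))|$. Then \eqref{eq:level} gives $q^{n/\rho}\asymp(\Re t)^{1/\alpha}$, as required.
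\end{proof}

\noindent{\bf Fact 4.} Let $u$ be positive and harmonic on $\Omega$, with $u(\lambda\zeta)=u(\zeta)$. Then $u(\tau(t))\geq c/\Re t$ for $\Im t=h$ and $\Re t\geq1$.

\begin{proof}[Proof of Fact 4]
Put $U=u\circ\tau$, so that $U\circ\psi=U$ where $U$ is defined, and let
$$\gamma(X)=\min\Big\{\frac{U(t)}{\arg t}:\ \Im t=h,\ 1\leq\Re t\leq X\Big\}>0.$$
We must show that $\gamma$ is bounded below. For large $X$, put $d=e^{-\veps sX/4}$ and
$$\mathcal R=\{sX/2\leq\Re t\leq X,\ d\leq\Im t\leq h\}.$$
By Fact 2, $U$ is positive and harmonic near $\mathcal R$. Let $\omega$ be the harmonic measure of the two vertical sides of $\mathcal R$. On $\mathcal R$ we have $\arg t\leq2\Im t/(sX)$, and we claim that
\begin{equation}\label{eq:barrier}
U(t)\geq\gamma(X)\Big(\arg t-\frac{2}{sX}\big(d+h\,\omega(t)\big)\Big)\qquad(t\in\mathcal R).
\end{equation}
This holds on the top side by the definition of $\gamma(X)$. On the three other sides the right-hand side is at most $0$. So the claim follows from the maximum principle.

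Let $\Im t=h$ and $X\leq\Re t\leq X/\sqrt s$. By \eqref{eq:psi}, the point $\psi(t)$ lies in $\mathcal R$, at distance at least $cX$ from the vertical sides. Hence $\omega(\psi(t))\leq Ce^{-cX}$. Moreover, $\arg\psi(t)=\arg t+O(e^{-\veps X})$ and $\arg t\asymp1/X$. Applying \eqref{eq:barrier} at $\psi(t)$, we obtain
$$U(t)=U(\psi(t))\geq\gamma(X)(1-Ce^{-cX})\arg t.$$
Therefore $\gamma(X/\sqrt s)\geq(1-Ce^{-cX})\gamma(X)$. Since $\prod_{j\geq0}(1-C\exp(-cs^{-j/2}X))>0$ for large $X$, the nonincreasing function $\gamma$ is bounded below.
\end{proof}

The first half of (C3) is Fact 3. The second half is Fact 4, applied to the two functions $u=\frac\pi2\pm\arg\Theta$. So $\Gamma$ is a contour of order $p$, and the proof is complete.
\end{proof}

\section{Real symbols and examples}

\subsection{An explicit formula}

\begin{theorem}\label{thm:real}
Let $\varphi$ be a regular symbol with a corner of exponent $s$, and assume that $\varphi$ is real on $(-1,1)$. Then
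$$\mu(C_\varphi)=\max\left(1,\left\lfloor\frac{\log\varphi'(0)}{2\log s}\right\rfloor\right).$$
In particular, $C_\varphi$ is cyclic if and only if $\varphi'(0)>s^4$. Its eigenfunctions are complete if $\varphi'(0)>s^2$, and they are not complete if $\varphi'(0)<s^2$.
\end{theorem}

\begin{proof}
Here $\lambda>0$ and $\sigma([0,1))=[0,\infty)$, so $[0,\infty)\subset K$. Also $b>0$, so $t_*$ is real and $\psi$ is real on the real axis. Fix $s'\in(s,1)$. By \eqref{eq:psi} and Cauchy's estimates, $|\psi'(t)|\leq s'$ when $|\Im t|\leq1$ and $\Re t$ is large. For such $t$ we get $|\Im\psi(t)|\leq s'|\Im t|$.

Let $\tau(t)\in K$ with $\Re t$ large. The points $t_n$ from the proof of Fact 2 in Section \ref{sec:corner} all lie in that region. Hence $|\Im t|\leq(s')^n$ for every $n$, and $t$ is real. So the points of $K$ of large modulus are positive. Since $\lambda K=K$, we conclude that $K=[0,\infty)$.

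We can then take $\Theta(\zeta)=\sqrt{-\zeta}$, which gives $q=\lambda^{-1/2}$, and apply Theorem \ref{thm:corner}.
\end{proof}

\begin{example}
For $0<a\leq1$ and $0<s<1$, define $\varphi$ by
$$\frac1{1-\varphi(z)}=\frac a{(1-z)^s}+1-a.$$
The map $Z=1/(1-z)$ sends $\overline\DD\setminus\{1\}$ onto $\{\Re Z\geq1/2\}$. On this half-plane, $\Re Z^s\geq(\Re Z)^s>1/2$, by the concavity of $\log\cos$. So $\varphi$ is a real regular symbol with a corner of exponent $s$, and $\varphi'(0)=as$. By Theorem \ref{thm:real}, $C_\varphi$ is cyclic exactly when $a>s^3$. Take $s=1/2$.
\begin{itemize}
\item For $a=1/4$, the operator $C_\varphi$ is cyclic, but its eigenfunctions are not complete.
\item For $a=1/8$, it is Hilbert--Schmidt with dense range, but it is not cyclic.
\item For $a=2^{1-2m}$ with $m\geq1$, its multiplicity is exactly $m$.
\end{itemize}
This answers the three questions of the introduction. In each case, every eigenspace of $C_\varphi^*$ is one-dimensional, so the multiplicity cannot be read from the point spectrum of the adjoint.
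\end{example}

\subsection{Concluding remarks}

\begin{remark}
Lemma \ref{lem:theta} shows that the value of $p$ in the real case is a lower bound in general. Thus a regular symbol with a corner of exponent $s$ never induces a cyclic operator when $|\varphi'(0)|\leq s^4$.
\end{remark}

\begin{remark}
The multiplicity in Theorem \ref{thm:corner} is the same on each standard weighted Bergman space. Such a space contains $H^2$ continuously and densely, so a generating set for $H^2$ remains generating. Conversely, its point evaluations satisfy \eqref{eq:evaluation} with $Ce^{Cx}$ in place of $e^{x/2}$. The form $B$ of Section \ref{sec:nec} is therefore continuous on it once $A$ is large enough.
\end{remark}

\begin{remark}
We do not obtain a characterization for all symbols with an interior fixed point. Theorems \ref{thm:nec} and \ref{thm:suf} apply to regular symbols without a corner, but we have shown that they match only under \eqref{eq:corner}. Symbols with several contact points are not treated, nor is the completeness of the eigenfunctions when $p=1$.
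\end{remark}

\end{document}
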